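\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\newtheorem*{xcomp}{Computation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\New}{\mathcal{N}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{On the generalized Fermat equation $7x^2+y^{2p}=4z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract}.
Cha\l upka, D\k{a}browski and Soydan proved that $7x^2+y^{2p}=4z^3$ has no
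primitive solutions for primes $11\le p<10^9$, $p\ne 13$. We give a shorter
proof. A hand calculation at the prime $5$ replaces their examination of $73$
classes of newforms and their separate arguments for $p=11,17,19$. It leaves a
single elliptic curve up to twist, so only one of their two long Kraus type
searches is needed. The outcome of that search is quoted, not reproved. Without
using the search, we also settle the missing case $p=13$ and exclude a set of
primes $p$ of density $5/8$.

\section{Introduction}

Let $A,B,C$ be nonzero integers and let $1/p+1/q+1/r<1$. By a theorem of Darmon
and Granville \cite{DG}, the equation $Ax^p+By^q=Cz^r$ has finitely many
solutions in coprime integers. The cases in which these solutions are known are
collected in \cite{RG}. For the signature $(2,2n,3)$, Chen \cite{Ch} and Dahmen
\cite{Da} treated $x^2+y^{2n}=z^3$ by combining the modular method with a
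criterion of Kraus \cite{Kr}. Cha\l upka, D\k{a}browski and Soydan \cite{CDS}
carried this approach over to
\begin{equation}\label{main}
7x^2+y^{2p}=4z^3,\qquad x,y,z\in\ZZ,\quad \gcd(x,y)=1.
\end{equation}
Their main theorem is the following statement, with $p=13$ excepted.

\begin{theorem}\label{thm1}
If $p$ is a prime and $11\le p<10^9$, then \eqref{main} has no solutions.
\end{theorem}

The proof in \cite{CDS} goes through the $73$ Galois classes of newforms of
levels $588$, $1176$, $1764$ and $3528$ by computer. When $3\nmid y$ it also uses
a reciprocity argument for $p=11,17$ and a separate Kraus type criterion for
$p=19$. When $3\mid y$, two elliptic curves survive up to twist (three if
$p=11$). Each of the two requires a search of about $270$ hours, and one of them
requires a refined criterion for $p=17$.

We use two properties of the Frey curve. Its $2$-torsion is defined over
$\QQ(\sqrt{21})$, in which $5$ splits, so the trace of Frobenius at $5$ is
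$\pm2$ or $\pm6$ modulo $p$. Also, inertia at $7$ acts through a group of order
$4$. Very few newforms share the second property, and the Jacquet--Langlands
correspondence lets us count them from a few character values of finite groups.
The first property then excludes all of them except one and its twist,
uniformly for $p\ge11$. No table of newforms is consulted.

The simplification has a limit. For $p\neq13$ the last step is still a finite
search for auxiliary primes, for the one remaining curve. We have not found a
way to avoid this search and have not rerun it. Its outcome, a statement about
point counts over finite fields, is quoted from \cite{CDS} in Subsection
\ref{kraus}. No other result of that paper is assumed.

The case $p=13$ does not depend on the search, and neither does the next
theorem.

\begin{theorem}\label{thm2}
The equation \eqref{main} has no solutions if the prime $p$ satisfies one of the
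following conditions:
\begin{itemize}
\item[(a)] $p\equiv 29,47,53,59,65$ or $83\pmod{84}$;
\item[(b)] $p>61$ and $\pm p\equiv 2,3,4,5,7,8,9,13,20,21,22,25$ or
$26\pmod{53}$.
\end{itemize}
These primes have density $5/8$.
\end{theorem}

Together with the immediate case $p=3$ (Section \ref{prelim}), this contains
\cite[Theorem 2]{CDS}, which concerns $p\equiv3,55\pmod{106}$ and
$p\equiv47,65,113,137,143,167\pmod{168}$, a set of density $33/208$. Here we have
corrected a misprint. The list in \cite{CDS} has $139$ in place of $137$, but the
conditions $\leg2p=\leg7p=-\leg{-3}p=1$ derived there give $137$. We make no
claim for the whole class $139$ modulo $168$.

The descent, the Frey curves and the form of Kraus's criterion are those of
\cite{CDS}, which follows \cite{BS,Kr}. Restricting newforms by their inertial
types is an established technique; see for instance \cite{BCDF}. The six
quaternions that describe the Hecke operator $T_5$ are those of Lubotzky,
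Phillips and Sarnak \cite{LPS}. For $p=13$ we combine factorization over a real
quadratic field, as in \cite{Da,CDS}, with a sieve on the exponent of the unit,
as in \cite{BMS}. Theorem \ref{thm2} uses the same two tools as \cite{CDS},
namely the symplectic argument of Halberstadt and Kraus \cite{HK} and the
reciprocity argument of Chen and Siksek \cite{ChS}. It is stronger because only
one curve is left.

Section \ref{prelim} contains the descent and Section \ref{modular} the modular
argument. With Subsection \ref{kraus} they prove the main theorem of \cite{CDS}.
Subsection \ref{thirteen} adds $p=13$, and Section \ref{infinite} proves Theorem
\ref{thm2}.

\section{Preliminaries}\label{prelim}

In a solution of \eqref{main}, $x$ and $y$ have the same parity, so both are odd.
Moreover $7\nmid y$, since otherwise $7\mid z$ and then $7\mid x$. In particular
$p=3$ is impossible, as it would give $z^3\equiv2\pmod7$.

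From now on $p\ge11$ is a prime and $(x,y,z)$ is a solution of \eqref{main}. Put
$d=\gcd(y,3)$ and $D=21/d$.

\begin{lemma}\label{descent}
There are odd integers $u,v$ and coprime integers $\alpha,\beta$ such that
\[
y=\alpha\beta,\qquad du=\alpha^p,\qquad u^2-21v^2=4d\beta^p,\qquad
v\equiv\beta^p\pmod4 .
\]
\end{lemma}

\begin{proof}
The ring of integers of $\QQ(\sqrt{-7})$ is principal, with units $\pm1$. Its
elements $(y^p\pm x\sqrt{-7})/2$ are coprime and have product $z^3$. Hence they
equal $((u\pm v\sqrt{-7})/2)^3$ with $u\equiv v\pmod 2$, that is,
\[
4y^p=u(u^2-21v^2),\qquad 4x=v(3u^2-7v^2).
\]
It follows that $u,v$ are odd and coprime, that $7\nmid u$, and that
$\gcd(u,3)=d$. So $du$ and $(u^2-21v^2)/(4d)$ are coprime integers with product
$y^p$, and both are $p$-th powers. The congruence is obtained by choosing the
sign of $v$.
\end{proof}

\section{A modular approach to the equation $7x^2+y^{2p}=4z^3$}\label{modular}

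Let $E(A,B)$ denote the curve $Y^2=X^3+AX^2+BX$, whose discriminant is
$16B^2(A^2-4B)$. We shall use the Frey curve $E$ and two fixed curves:
\[
E=E(Dv,-D\beta^p),\qquad F=E(-7,7),\qquad G=E(-7,28).
\]
The goal of this section is the following result.

\begin{proposition}\label{onecurve}
We have $d=3$, and $E[p]\cong F'[p]$ as Galois modules, where $F'$ is $F$ or its
quadratic twist by $-7$.
\end{proposition}

All newforms below have weight $2$ and trivial character. For $\ell\in\{3,7\}$,
we call an elliptic curve or a newform \emph{quartic at $\ell$} if inertia at
$\ell$ acts on its $p$-adic representation through a cyclic group of order $4$,
a generator having eigenvalues $\pm\sqrt{-1}$. The conductor exponent at $\ell$
is then $2$. This property is preserved by quadratic twists.

\subsection{The Frey curve}

For $E$ we have $A^2-4B=21(u/d)^2$ and
\[
\Delta_E=2^4(D/d)^3y^{2p},\qquad c_4(E)=16D\,(u^2/d-\beta^p).
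\]
Also $\Delta_F=2^4\cdot3\cdot7^3$ and $\Delta_G=-2^8\cdot3^2\cdot7^3$.

A prime $\ell\mid y$ divides exactly one of $u^2/d$ and $\beta$, so $E$ has
multiplicative reduction at $\ell$. For such $\ell$ we have
$p\mid v_\ell(\Delta_E)$, except that $v_3(\Delta_E)\equiv-3\pmod p$ when $d=3$.
The curves $F$ and $G$ have multiplicative reduction at $3$.

If $\ell\mid D$, then $v_\ell(\Delta_E)=3$ and $E$ acquires good reduction over
$\QQ_\ell(\ell^{1/4})$. So $E$ is quartic at $\ell$. In the same way $F$ and $G$
are quartic at $7$.

For both $E$ and $F$, the coefficients $A,B$ are odd and $4\mid A+B$. The
substitution $(X,Y)\mapsto(X+1,Y+1)$ gives
\[
Y^2+2Y=X^3+(A+3)X^2+(2A+B+3)X+(A+B).
\]
Here $4\mid a_6$ and $b_6\equiv4\pmod8$, so Tate's algorithm at $2$ stops at type
III or IV, with conductor exponent $3$ or $2$ respectively. For $F$ we have
$b_8=-32$, and the type is IV. For $G$, the substitution
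$(X,Y)\mapsto(X+2,Y+X+2)$ gives $Y^2+2XY+4Y=X^3-2X^2+8X+32$, which has type
$\mathrm I_1^*$ and conductor exponent $3$. Thus $F$ and $G$ have conductors
$588$ and $1176$.

No elliptic curve over $\QQ$ has a rational cyclic isogeny of degree $2p$ with
$p\ge11$ \cite{Ma,Ke}. As $E$ has a rational point of order $2$, the module
$E[p]$ is irreducible. By modularity \cite{BCDT} and level lowering \cite{Ri},
it arises, modulo a prime $\mathfrak p\mid p$, from a newform $f$ of level
\[
2^e\,d\,D^2,\qquad e\in\{2,3\}.
\]
In particular, for primes $q\nmid42p$ we have, modulo $\mathfrak p$,
\begin{equation}\label{traces}
a_q(f)\equiv a_q(E)\ \text{ if } q\nmid y,\qquad
a_q(f)\equiv\pm(q+1)\ \text{ if } q\mid y.
\end{equation}

\begin{lemma}\label{local}
The form $f$ is quartic at each prime $\ell\mid D$, and
$a_5(f)^2\notin\{0,8\}$.
\end{lemma}

\begin{proof}
Wild inertia at $\ell$ acts trivially on the $\mathfrak p$-adic representation of
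$f$, because it does so modulo $\mathfrak p$. The two eigenvalues of a generator
of tame inertia are permuted by the $\ell$-th power map, so their orders divide
$\ell^2-1$. This number is prime to $p$, so the orders are unchanged by reduction
modulo $\mathfrak p$. Hence the eigenvalues are $\pm\sqrt{-1}$.

If $5\nmid y$, then $21(u/d)^2$ is a nonzero square modulo $5$. So $4$ divides
$\#E(\FF_5)=6-a_5(E)$, and Hasse's bound gives $a_5(E)=\pm2$. By \eqref{traces}
we therefore have $a_5(f)^2\equiv4$ or $36\pmod{\mathfrak p}$ in all cases.
Neither number is congruent to $0$ or $8$, as $p\ge11$.
\end{proof}

\subsection{Counting the quartic newforms}

For $\ell\in\{3,7\}$, let $\theta$ be a character of $\FF_{\ell^2}^\times$ of
order $4$, and let $\sigma_\ell$ be the corresponding cuspidal representation of
$\PGL_2(\FF_\ell)$. It has dimension $\ell-1$. Its character vanishes on matrices
with two distinct eigenvalues in $\FF_\ell$, and equals
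$-\theta(a)-\theta(a)^{-1}$ on matrices with an eigenvalue $a\notin\FF_\ell$. The
Steinberg representation $\St$ of $\PGL_2(\FF_3)$ has dimension $3$, and its
character is $-1$ on matrices of the latter kind.

Let $\HH$ be the algebra of Hamilton quaternions over $\QQ$, and $\OO$ the
Hurwitz order. Put $U^0=\OO_2^\times$ and $U^n=1+(1+\qi)^n\OO_2$ for $n\geq1$. We
use two standard facts about a newform $g$ of level $N$ with local components
$\pi_{g,\ell}$; see \cite{JL,BH,Ca}.

\begin{itemize}
\item[(I)] For $\ell\in\{3,7\}$, consider the representation of
$\PGL_2(\FF_\ell)$ on the vectors of $\pi_{g,\ell}$ fixed by
$1+\ell M_2(\ZZ_\ell)$. It contains the trivial representation if and only if
$\ell\nmid N$, the Steinberg representation if and only if $\ell^2\nmid N$, and
$\sigma_\ell$ if and only if $g$ is quartic at $\ell$. Each occurs at most once.

\item[(II)] (Jacquet--Langlands.) The locally constant functions on
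$\HH^\times\backslash\widehat\HH^\times/\widehat\QQ^\times$ form the direct sum
of some characters and of one irreducible representation for each $g$ with
$\pi_{g,2}$ square-integrable. This representation has the components
$\pi_{g,\ell}$ at odd $\ell$. Its component $\tau_g$ at $2$ is trivial on $U^n$
if and only if $n\ge v_2(N)-1$.
\end{itemize}

If $1\le v_2(N)\le3$, then $\pi_{g,2}$ is square-integrable. Indeed, a principal
series with trivial central character has twice the conductor exponent of a
character of $\QQ_2^\times$, and no such character has exponent $1$.

Consider the newforms that are quartic at $7$ and have level $2^a3^b7^2$ with
$1\le a\le3$. Let $\New(1)$, $\New(\St)$ and $\New(\sigma_3)$ consist,
respectively, of those with $b=0$, those with $b\le1$, and those that are quartic
at $3$.

Put $P=\PGL_2(\FF_3)\times\PGL_2(\FF_7)$, which we identify with
$(\OO/21\OO)^\times$ modulo its centre. The group
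$\Gamma=\OO[1/2]^\times/\ZZ[1/2]^\times\cong S_4$ maps to $P$. Let
$V=\{1,\qi,\qj,\qk\}$ be its normal subgroup of order $4$, and put
$S=\{1\pm2\qi,\,1\pm2\qj,\,1\pm2\qk\}$.

\begin{lemma}\label{quaternion}
For $\kappa\in\{1,\St,\sigma_3\}$ there is an isomorphism of $\Gamma$-modules
\[
\kappa\otimes\sigma_7\;\cong\bigoplus_{g\in\New(\kappa)}\tau_g ,
\]
under which the operator $T=\sum_{s\in S}(\kappa\otimes\sigma_7)(s)$ acts on
$\tau_g$ as $a_5(g)$. If $g$ has level $2^a3^b7^2$, then $\dim\tau_g=a$. The group
$V$ acts trivially on $\tau_g$ if $a\le2$, and fixes no nonzero vector if $a=3$.
\end{lemma}

\begin{proof}
The map $\OO^\times/\{\pm1\}\to(\OO/2\OO)^\times$ is bijective, and $1+\qi$ is a
uniformizer at $2$. So $\Gamma\cong\HH_2^\times/\QQ_2^\times U^2$, with $U^0$ and
$U^1$ corresponding to $A_4$ and $V$. The last two assertions now follow from
(II) and the list of irreducible representations of $S_4$.

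Let $U$ be the group of elements of $\widehat\OO^\times$ congruent to $1$ modulo
$42$. Since $\OO$ has class number one,
\[
\HH^\times\backslash\widehat\HH^\times/\widehat\QQ^\times U
=\Gamma\backslash(\Gamma\times P)=P .
\]
On functions on this set, the local groups at $3$ and $7$ act by right
translation, and the local group at $2$ acts by left translation through
$\Gamma$. The elements of $S$ generate the six right ideals of $\OO$ of norm $5$
and lie in $U^2$. Hence the Hecke operator $T_5$ is the sum of the left
translations by these elements.

Now take the multiplicity space of $\kappa\otimes\sigma_7$ for right translation.
Under left translation it is the dual of $\kappa\otimes\sigma_7$, which is
self-dual because its character is real. By (I) and (II) it is also
$\bigoplus_{g\in\New(\kappa)}\tau_g$.
\end{proof}

Let $\chi$ be the character of $\kappa\otimes\sigma_7$. We have
$\theta(\sqrt{-1})=-1$ for $\ell=3$ and $\theta(\sqrt{-1})=1$ for $\ell=7$. So
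$\qi,\qj,\qk$ have trace $2$ on $\sigma_3$ and trace $-2$ on $\sigma_7$. The
vectors fixed by $V$ form a space of dimension $h=(\chi(1)+3\chi(\qi))/4$. If
$n_a$ is the number of forms in $\New(\kappa)$ with a given exponent $a$, then
Lemma \ref{quaternion} gives $n_1+2n_2=h$ and $3n_3=\chi(1)-h$. We obtain
\begin{equation}\label{table}
\begin{array}{c|cccc}
\kappa&\chi(1)&\chi(\qi)&n_1+2n_2&n_3\\ \hline
1&6&-2&0&2\\
\St&18&2&6&4\\
\sigma_3&12&-4&0&4
\end{array}
\end{equation}

\subsection{Proof of Proposition \ref{onecurve}}

(i) \underline{$d=1$}. By Lemma \ref{local}, $f$ and its twists by $-3$, $-7$ and
$21$ lie in $\New(\sigma_3)$. They are distinct: twisting by $-3$ or $-7$ changes
the sign of $a_5(f)\ne0$, and a newform of weight $2$ never equals its twist by a
real quadratic field. By \eqref{table} they make up all of $\New(\sigma_3)$. So
$T^2$ is the scalar $a_5(f)^2$, and
\[
12\,a_5(f)^2=\sum_{s,s'\in S}\chi(ss').
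\]
There are three kinds of terms.
\begin{itemize}
\item Six products equal $5$, and each contributes $12$.
\item Six products are squares $s^2$, with eigenvalues $-3\pm4\sqrt{-1}$. The norm
$5$ of $s$ is a nonsquare modulo $3$ and modulo $7$, so $\theta$ takes the value
$-1$ on these eigenvalues for both primes. Each contributes $2\cdot2=4$.
\item The other $24$ products have reduced trace $2$ and norm $25$. Their
discriminant $-96\equiv3^2\pmod7$ is a nonzero square, so they contribute $0$.
\end{itemize}
The sum is $96$. Hence $a_5(f)^2=8$, contrary to Lemma \ref{local}.

\medskip

Thus $d=3$ and $f\in\New(\St)$. Note that a newform whose level is exactly
divisible by $3$ differs from its twist by $-7$, since $a_3=\pm1$ changes sign.

\medskip

(ii) \underline{$d=3$, $e=3$}. By \eqref{table}, there are four forms in
$\New(\St)$ with $a=3$, and two of them lie in $\New(1)$ and have level $392$. The
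other two must belong to $G$ and its twist by $-7$, and $f$ is one of these.
Modulo $5$ the curve $G$ is $Y^2=(X+1)^3-1$, and cubing permutes $\FF_5$. So
$a_5(f)=0$, contrary to Lemma \ref{local}.

\medskip

(iii) \underline{$d=3$, $e=2$}. By \eqref{table}, at most three forms in
$\New(\St)$ have level $588$. They occur in pairs under twisting by $-7$, so there
is only the pair given by $F$. Hence $f$ belongs to $F$ or its twist. \qed

\section{The equation $7x^2+y^{2p}=4z^3$ for a given prime $p\ge11$}

We now know that $d=3$. Put $t=\beta/\alpha^2$. Lemma \ref{descent} gives
\begin{equation}\label{ternary}
\alpha^{2p}-108\beta^p=189v^2,\qquad\text{that is,}\qquad
1-108\,t^p=189\,(v/\alpha^p)^2 .
\end{equation}
By Proposition \ref{onecurve} and \eqref{traces}, if $q\nmid42p$ is a prime with
$a_q(F)\not\equiv\pm(q+1)\pmod p$, then
\begin{equation}\label{compare}
q\nmid y\qquad\text{and}\qquad a_q(E)\equiv\pm a_q(F)\pmod p .
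\end{equation}

\subsection{Kraus's criterion}\label{kraus}

\begin{corollary}\label{criterion}
The equation \eqref{main} has no solutions if there is a prime $q=kp+1$ such that
\begin{itemize}
\item[(1)] $a_q(F)\not\equiv\pm2\pmod p$;
\item[(2)] $a_q(F)\not\equiv\pm a_q(E(7\delta,-7\xi))\pmod p$ for all
$\xi,\delta\in\FF_q$ with $\xi^k=1$ and $1-108\xi=189\delta^2$.
\end{itemize}
\end{corollary}

\begin{proof}
By (1), a solution satisfies \eqref{compare}. By \eqref{ternary}, the residues
$\xi=t^p$ and $\delta=v/\alpha^p$ are among those in (2). The curve
$E(7\delta,-7\xi)$ is a quadratic twist of $E$ modulo $q$, so (2) contradicts
\eqref{compare}.
\end{proof}

Theorem \ref{thm1} for $p\ne13$ now follows from the one computer calculation
that we use.

\begin{xcomp}[{\cite[Appendix C]{CDS}}]
For each prime $p\neq13$ with $11\le p<10^9$, there is a prime $q=kp+1$ with
$k\le500$ that satisfies (1) and (2).
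\end{xcomp}

For example, $k=6,6,10$ serve for $p=11,17,19$. The calculation is reported in
\cite{CDS} for Cremona's curve $588C1$, which is quartic at $7$. By case (iii)
above, this curve agrees with $F$ up to isogeny and twist, and these do not
affect (1) and (2).

\begin{xrem}
The curve $F$ is obtained from the formula for $E$ by taking
$(u,v,\beta)=(3,-1,-1)$, which corresponds to the identity
$7\cdot5^2+9^2=4\cdot4^3$. Since $9$ is a $p$-th power modulo every prime
$q\not\equiv1\pmod p$, comparing traces at such primes cannot exclude $F$. This is
why the auxiliary prime has to vary with $p$.
\end{xrem}

\subsection{The equation $7x^2+y^{26}=4z^3$}\label{thirteen}

Let $p=13$. The field $K=\QQ(\sqrt{21})$ has class number one and fundamental unit
$\varepsilon=(5+\sqrt{21})/2$. Put $\gamma=(u+v\sqrt{21})/2$ and
$\lambda=\gamma/u$. Over $K$, the curve $E$ is a quadratic twist of
$L_\lambda:Y^2=X(X-1)(X-\lambda)$. The integer $\gamma$ has trace $u$ and norm
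$3\beta^{13}$, so the only prime that divides both $\gamma$ and its conjugate is
the ramified prime above $3$. Hence
\begin{equation}\label{unit}
\lambda(1-\lambda)=27\,t^{13},\qquad
\frac{\lambda}{1-\lambda}=\varepsilon^m\eta^{13}
\end{equation}
for some $m\in\ZZ$ and $\eta\in K^\times$. We shall compute $m$ modulo $13$ at two
split primes. Replacing $\lambda$ by $1-\lambda$ changes the sign of $m$ and
preserves $|a_q(L_\lambda)|$, so we list one member of each pair
$\{\lambda,1-\lambda\}$.

Counting points gives $|a_{79}(F)|=4$ and $|a_{131}(F)|=12$. Neither is
$\pm2$ modulo $13$, so \eqref{compare} holds for $q=79$ and $q=131$.

Take $q=79$, with $\sqrt{21}\mapsto10$ and $\varepsilon\mapsto47$. The solutions of
$(\lambda(1-\lambda)/27)^6=1$ in $\FF_{79}$ are as follows.
\[
\begin{array}{c|ccccc}
\lambda&10&15&34&37&38\\ \hline
|a_{79}(L_\lambda)|&16&8&0&4&8
\end{array}
\]
Only $\lambda=37$ is compatible with \eqref{compare}. For this value
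$(\lambda/(1-\lambda))^6=21=(\varepsilon^6)^5$, and $\varepsilon^6=52$ has order
$13$. So $m\equiv\pm5\pmod{13}$.

Take $q=131$, with $\sqrt{21}\mapsto26$ and $\varepsilon\mapsto81$, so that
$\varepsilon^{10}=52$. The solutions of $(\lambda(1-\lambda)/27)^{10}=1$ in
$\FF_{131}$, and the values of $m$ given by \eqref{unit}, are as follows.
\[
\begin{array}{c|cccccc}
\lambda&3&8&17&21&32&49\\ \hline
(\lambda/(1-\lambda))^{10}&45&63&1&62&52&60\\
m\bmod13&3&-1&0&-5&1&6
\end{array}
\]
This forces $\lambda=21$. But $|a_{131}(L_{21})|=4\not\equiv\pm12\pmod{13}$,
contrary to \eqref{compare}. The proof of Theorem \ref{thm1} is complete. \qed

\section{The equation $7x^2+y^{2p}=4z^3$ for infinitely many primes $p$}
\label{infinite}

The conditions (a) and (b) of Theorem \ref{thm2} have densities $1/4$ and $1/2$,
and their moduli are coprime. Together they therefore have density $5/8$. We now
show that each of them leads to a contradiction.

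\subsection{The symplectic argument}

Let $E_1,E_2$ be elliptic curves over $\QQ$ with minimal discriminants
$\Delta_1,\Delta_2$. A Galois isomorphism $\phi:E_1[p]\to E_2[p]$ is called
symplectic if it raises the Weil pairing to a power that is a square modulo $p$.
We use two criteria, in which $\ell\ne p$ is a prime.
\begin{itemize}
\item Suppose that $\ell\equiv3\pmod4$, and that both curves have potentially good
reduction at $\ell$ with inertia acting through a group of order $4$. If the
prime-to-$\ell$ part of $\Delta_1\Delta_2$ is a square modulo $\ell$ and
$\leg\ell p=1$, then $\phi$ is symplectic. This is a case of
\cite[Theorem 5]{FK}.
\item Suppose that both curves have multiplicative reduction at $\ell$ and
$p\nmid v_\ell(\Delta_1)v_\ell(\Delta_2)$. Then $\phi$ is symplectic if and only if
$v_\ell(\Delta_1)v_\ell(\Delta_2)$ is a square modulo $p$
\cite[Proposition 2]{KO}.
\end{itemize}

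\begin{proof}[Proof of Theorem \ref{thm2}(a)]
The hypothesis says that $\leg7p=1$ and $\leg{-3}p=-1$. The prime-to-$7$ parts of
$\Delta_E$ and $\Delta_{F'}$ are both $3$ times a square. By the first criterion
with $\ell=7$, the isomorphism of Proposition \ref{onecurve} is symplectic. By the
second with $\ell=3$ it is not, because
$v_3(\Delta_E)v_3(\Delta_{F'})\equiv-3\pmod p$.
\end{proof}

\subsection{The reciprocity argument}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
We first find $t$ modulo $107$. Counting points gives $|a_{107}(F)|=14$. As $p>61$
and $p\ne107$, we may apply \eqref{compare} with $q=107$, and Hasse's bound gives
$a_{107}(E)=\pm14$.

Frobenius then generates $\ZZ[\sqrt{-58}]$, a maximal order of class number $2$.
By Deuring's theorem (see \cite{Sc}), there are exactly two elliptic curves over
$\FF_{107}$ with trace $14$, and those with trace $-14$ are their twists. These
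curves have $94$ or $122$ points, so each has a unique rational point of order
$2$. The quantity $-4B/(A^2-4B)$ attached to a model $E(A,B)$ therefore depends
only on the curve. It is unchanged by twisting, so it takes at most two values on
these curves. For $F$ it is $-4/3=-81^{-1}$, and for the $2$-isogenous curve
$E(14,21)$ it is the different value $-81$. For $E$ it is $108t^p=t^p$. Hence
$t^p=-3^{\pm4}$ in $\FF_{107}$.

The element $3$ has order $53$ in $\FF_{107}^\times$, so $t=-3^n$ with
$np\equiv\pm4\pmod{53}$. For the classes listed in (b), taken in order, we get
\[
\pm n\equiv2,\,19,\,1,\,22,\,7,\,26,\,24,\,16,\,21,\,20,\,5,\,15,\,8\pmod{53}.
\]
With the plus sign, $1-t=1+3^n$ equals
\[
10,\,76,\,4,\,100,\,48,\,102,\,36,\,87,\,34,\,12,\,30,\,101,\,35,
\]
and all of these are nonzero squares modulo $107$. Changing the sign of $n$
multiplies $1+3^n$ by a power of $3$, which is a square. So $\leg{1-t}{107}=1$.

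Now put $M=\alpha^2-\beta=\alpha^2(1-t)$, which is positive by \eqref{ternary}. We
have $3\mid\alpha$, and $u^2/3-7v^2=4\beta^p$ gives $\beta\equiv-1\pmod3$. So
$M\equiv1\pmod3$. Modulo $7$, \eqref{ternary} gives $t^p\equiv5$. Hence $t$ is $5$
or $3$, and $1-t$ is a nonsquare. Since $2247=3\cdot7\cdot107$, the Jacobi symbol
is
\[
\leg{M}{2247}=\leg M3\leg M7\leg M{107}=-1 .
\]
On the other hand, let $\ell$ be an odd prime factor of $M$. Then
$\ell\nmid2247\alpha$, and \eqref{ternary} gives
$189v^2\equiv-107\alpha^{2p}\pmod\ell$. So $\leg\ell{2247}=\leg{-2247}\ell=1$. Also
$\leg2{2247}=1$, as $2247\equiv7\pmod8$. Hence $\leg M{2247}=1$, a contradiction.
\end{proof}

\end{document}
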